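\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\vols}{{\mathrm{VOL}^*}}
\newcommand{\en}{{\mathcal E}}

\title{A short proof of Gressman's fractional Poincar\'e inequality for measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Gressman's two-weight Poincar\'e inequality for measure spaces of at most exponential volume growth. Starting from any point, Chebyshev's inequality selects one chain along which the weight increases geometrically. Telescoping along this chain bounds the function pointwise, and the theorem follows by integration. No operators or Lyapunov functions are involved, and the constant is explicit. The accompanying logarithmic Sobolev inequality is also derived from a pointwise bound.
\end{abstract}

\section{Introduction}
\subsection{Background}

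This note concerns nonlocal Poincar\'e inequalities of the form
\[ \int_X |f|^p W_+ \, d\mu \leq C \int_{X \times X} |f(x)-f(y)|^p K(x,y) \, d\mu(x) \, d\mu(y). \]
Mouhot, Russ, and Sire \cite{mrs} obtained such inequalities on $\mathbb R^d$ for $p=2$ and exponentially damped fractional kernels. Gressman \cite{gressman} then proved one for every $p \in [1,\infty)$, on an abstract space, with a kernel supported near the diagonal and with no regularity assumed of the weights. Among later works, Wang \cite{wang} gave a very short argument which requires a lower bound on the kernel at all pairs of points. Chen and Wang \cite{cw} treated kernels of finite range on $\mathbb R^d$, for $p=2$, by combining a Lyapunov condition with a local Poincar\'e inequality. We know of no proof of Gressman's theorem in its full generality other than the original one.

That proof constructs a Markov kernel which moves each point toward larger weight and forms the partial sums of its iterates. These are bounded on $L^p$ by means of a Lyapunov function and a Schur-type test, and the test is itself established by a finite-dimensional extremal argument. We keep Gressman's geometric idea of moving toward larger weight, so that the gain in weight beats the growth in volume. All of the operator theory, however, is replaced by the choice of one sequence of points.

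The rule for choosing each point is to avoid two sets, each of which is small by Chebyshev's inequality. It is borrowed from the proof of the Garsia--Rodemich--Rumsey lemma \cite{grr}. There the points converge through shrinking scales. Here the scale is fixed, and summability comes from the growth of the weight. Telescoping along chains is standard in this subject \cite{hk}, and related iterations are used for fractional Hardy inequalities by Dyda \cite{dyda} and by Dyda and V\"ah\"akangas \cite{dv}.

\subsection{The main theorems}

The setting is that of \cite{gressman}. Let $\mu$ be a $\sigma$-finite Borel measure on a topological space $X$, and let $U \subset X \times X$ be an open set containing the diagonal. As in \cite{gressman}, Tonelli's theorem is applied to open subsets of $X \times X$, so these are understood to be product measurable. Write
\[ B_x := \{ y : (x,y) \in U \}, \qquad B_x^* := \{ y : (y,x) \in U \}. \]
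For $n \geq 1$, let $B_x^n$ consist of the endpoints $y_n$ of all sequences $x = y_0, \ldots, y_n$ with every $(y_{i-1},y_i)$ in $U$. Assume that $0 < \mu(B_x) < \infty$ and that, for some $C_0 \geq 1$ and $\lambda_0 > 0$,
\begin{equation} \label{growth}
\mu(B_x^n) \leq C_0 \lambda_0^n \mu(B_x) \qquad (x \in X, \ n \geq 1).
\end{equation}
Since $B_x \subset B_x^n$, necessarily $\lambda_0 \geq 1$.

Let $0 \leq W \leq W_+ < \infty$ be measurable weights. Given $\lambda > \lambda_0$, put
\[ E_x := \{ z \in B_x^* : W(z) \geq \lambda W_+(x) \}, \qquad M_x := \sup_{y \in B_x^*} \mu(B_y). \]
We call $(W,W_+)$ \emph{admissible} if there are $\lambda > \lambda_0$, $\epsilon > 0$, $s \in [0,1]$, $C_1 > 0$, and a possibly empty measurable set $X_0$ with the following two properties. First, for every $x \notin X_0$ with $W_+(x) > 0$,
\begin{equation} \label{adm}
M_x < \infty \quad \text{and} \quad \epsilon \, [W_+(x)]^s M_x \leq \int_{E_x} W^s \, d\mu.
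\end{equation}
Second, $X_0 \times X_0 \subset U$ and
\begin{equation} \label{core}
W_+(x) \mu(B_z) \leq C_1 W(z) \mu(X_0) \qquad (x,z \in X_0).
\end{equation}
Comments 1 and 2 below compare \eqref{adm} with the wording in \cite{gressman}. The following is the main theorem of that paper, with an explicit constant.

\begin{theorem} \label{main}
Let $(W,W_+)$ be admissible, let $1 \leq p < \infty$, and set $\kappa := \max\{1, 2/\epsilon, C_1\}$. Suppose that $f$ is measurable, that $\int_{X_0} f \, d\mu = 0$, and that $f(x) \to 0$ uniformly as $W_+(x) \to \infty$. Then
\begin{equation} \label{poincare}
\int_X |f|^p W_+ \, d\mu \leq \frac{C_0 \kappa^2 \lambda}{\bigl(1 - (\lambda_0/\lambda)^{1/p}\bigr)^p} \, \en(f),
\end{equation}
where
\[ \en(f) := \int_X \frac{W(z)}{\mu(B_z)} \int_{B_z} |f(z) - f(x)|^p \, d\mu(x) \, d\mu(z). \]
\end{theorem}

Gressman's second theorem passes from a Poincar\'e inequality to a logarithmic Sobolev inequality, without assuming \eqref{growth} or admissibility. Let $U = U_0 \supset U_1 \supset \cdots$ be open sets whose intersection is the diagonal, and suppose that the sets $U_j^*(y) := \{ x : (x,y) \in U_j \}$ have finite, positive measure. Let $\psi$ and $\tilde\psi$ be nonnegative, nondecreasing functions on $[0,\infty)$ with $\psi(0) > 0$. For distinct $x,y$ with $(x,y) \in U$, define
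\begin{align*}
\vols(x,y) &:= \min \{ \mu(U_{j+1}^*(y)) : x \in U_j^*(y) \}, \\
K(x,y) &:= \frac{\psi\bigl([\vols(x,y)]^{-1/p}\bigr)}{\vols(x,y)} + \frac{1}{\mu(B_x)}.
\end{align*}
Set $K := 0$ at all other pairs, and let
\[ \|f\|_{p,\psi}^p := \int_{X \times X} |f(x)-f(y)|^p K(x,y) W(x) \, d\mu(x) \, d\mu(y). \]
The symbol $\lesssim$ denotes an inequality up to a constant factor independent of the functions $f$, the points, and the indices involved.

\begin{theorem} \label{second}
Let $1 \leq p < \infty$, and suppose that $\int |f|^p W_+ \, d\mu \lesssim \en(f)$ for all $f$ in a class $\mathcal F$. Suppose also that
\begin{gather}
\psi(uv) \lesssim \psi(u) + \tilde\psi(v), \label{slow} \\
W(y) \left[ \psi\bigl([\mu(U_0^*(y))]^{-1/p}\bigr) + \tilde\psi\bigl([W(y)]^{-1/p}\bigr) \right] \lesssim W_+(y), \label{gain} \\
W(y) \mu(U_j^*(y)) \lesssim \int_{U_j^*(y)} W \, d\mu \label{submean}
\end{gather}
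for all $u,v \geq 0$, all $j \geq 0$, and all $y$ with $W(y) > 0$. Then there is a $c > 0$ such that every $f \in \mathcal F$ with $0 < \|f\|_{p,\psi} < \infty$ satisfies
\[ \int_X \psi\left( \frac{c|f|}{\|f\|_{p,\psi}} \right) \left( \frac{c|f|}{\|f\|_{p,\psi}} \right)^p W \, d\mu \leq 1. \]
\end{theorem}

\subsection{Comments and examples}

None of the following remarks is needed for the proofs.

1. In \cite{gressman}, the inequality in \eqref{adm} is written with $s<1$ and with $\mu(B_y)$ in place of $M_x$, for all pairs $(x,y) \in U$. When $U$ is symmetric, as it is for metric balls and undirected graphs, this gives \eqref{adm} at once, since then $M_x \leq \mu(B_x^2) < \infty$. For general $U$, the proof in \cite{gressman} applies the inequality with $y \in B_x^*$. It also divides by the integral on the right, which is thus taken to be finite. These two conventions again give \eqref{adm}, so theorem \ref{main} contains Gressman's theorem.

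2. For nonsymmetric $U$, the theorem is false if either convention is dropped. Let $X$ be the discrete space with points $a_k$ and $b_{j,n}$, where $j,k \geq 1$ and $n \geq 0$. Give $a_k$ mass $2^{-k}$, give $b_{j,0}$ mass $1$, and give $b_{j,n}$ mass $2^j$ for $n \geq 1$. Let $W = W_+$ equal $1$ at $a_k$ and $2^{n+1}$ at $b_{j,n}$. Let $U$ consist of the diagonal, the pairs $(b_{j,n},b_{j,m})$ with $|n-m|=1$, and the pairs $(b_{k,0},a_k)$. Then
\[ B_{a_k} = \{a_k\}, \qquad 2^j \leq \mu(B_{b_{j,n}}) \leq 3 \cdot 2^j, \qquad \mu(B^m_{b_{j,n}}) \leq (2m+2) 2^j, \]
so \eqref{growth} holds with $\lambda_0 = 3/2$. Take $\lambda = 2$, $s=0$, and $X_0 = \emptyset$. One has $\frac13 \mu(B_y) \leq \mu(E_x)$ whenever $(x,y) \in U$. Yet $f = \chi_{\{a_k\}}$ satisfies $\int |f|^p W_+ \, d\mu = 2^{-k}$ and $\en(f) \leq 4^{1-k}$.

If all the pairs $(b_{j,0},a_k)$ with $j \geq k$ are added to $U$, these estimates persist. Now $\mu(E_{a_k}) = \infty$, and $\frac13 \mu(B_y) \leq \mu(E_x)$ holds for $y \in B_x^*$ as well.

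3. The proof uses \eqref{adm} only through its consequence \eqref{mass} below, which may therefore replace it in theorem \ref{main}. When $X_0 = \emptyset$, the proof of the pointwise bound \eqref{pointwise} is valid for all $p>0$. Since $(\sum u_n^{1/p})^p \leq \sum u_n$ for $p<1$, the Poincar\'e inequality then extends to $0<p<1$, with a different constant.

\section{The proof of theorem \ref{main}}

Put $d\sigma(z) := W(z) \, d\mu(z) / \mu(B_z)$. If $x \notin X_0$ and $W_+(x) > 0$, then $W \geq W_+(x)$ on $E_x$, so \eqref{adm} gives
\begin{equation} \label{mass}
\sigma(E_x) \geq \frac{[W_+(x)]^{1-s}}{M_x} \int_{E_x} W^s \, d\mu \geq \epsilon W_+(x).
\end{equation}
Define the energy density of $f$ and its spread over $n \geq 1$ steps by
\[ D_0(x) := \int_{B_x^*} |f(x)-f(z)|^p \, d\sigma(z), \qquad D_n(x) := \int_X \frac{\chi_{B_z^n}(x)}{\mu(B_z)} D_0(z) \, d\mu(z). \]
By Tonelli's theorem and \eqref{growth}, $\int D_0 \, d\mu = \en(f)$ and $\int D_n \, d\mu \leq C_0 \lambda_0^n \en(f)$. We claim that at every point $x$,
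\begin{equation} \label{pointwise}
|f(x)| \, [W_+(x)]^{1/p} \leq \sum_{n=0}^\infty \left[ \kappa^2 \lambda^{1-n} D_n(x) \right]^{1/p}.
\end{equation}
The $n$-th term has $L^p(\mu)$ norm at most $[C_0 \kappa^2 \lambda \, \en(f)]^{1/p} (\lambda_0/\lambda)^{n/p}$, so \eqref{poincare} follows from \eqref{pointwise} by Minkowski's inequality.

To prove \eqref{pointwise}, fix $x$ with $W_+(x) > 0$, and write $g := D_0/W_+$ on the set where $W_+ > 0$. We choose points $x_0 = x$ and $x_{n+1} \in E_{x_n}$, stopping if we reach $X_0$. Any such choice satisfies $W_+(x_n) \geq \lambda^n W_+(x)$.

Suppose that $x_n \notin X_0$ has been chosen. For every $z \in E_{x_n}$, the sequence $z, x_n, \ldots, x_0$ shows that $x \in B_z^{n+1}$. Together with $W \leq W_+$, this gives the second of the two bounds
\[ \int_{E_{x_n}} |f(x_n) - f(z)|^p \, d\sigma(z) \leq D_0(x_n), \qquad \int_{E_{x_n}} g(z) \, d\sigma(z) \leq D_{n+1}(x); \]
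the first is immediate from the definition of $D_0$. Let $m := W_+(x_n)/\kappa$, so that $\sigma(E_{x_n}) \geq 2m$ by \eqref{mass}. By Chebyshev's inequality, a nonnegative function with integral at most $I \in [0,\infty]$ exceeds $I/m$ only on a set of measure strictly less than $m$. Two such sets cannot cover $E_{x_n}$. Hence there is a point $x_{n+1} \in E_{x_n}$ for which both
\begin{equation} \label{step}
|f(x_n) - f(x_{n+1})|^p \leq \kappa g(x_n) \quad \text{and} \quad g(x_{n+1}) \leq \frac{\kappa D_{n+1}(x)}{W_+(x_n)}.
\end{equation}

If the chain never stops, then $W_+(x_n) \to \infty$, and so $f(x_n) \to 0$. If it stops at $x_N \in X_0$, then $0 < \mu(X_0) < \infty$, by \eqref{core} and the inclusion $X_0 \subset B_{x_N}$. Since $f$ has mean zero on $X_0 \subset B_{x_N}^*$, Jensen's inequality and \eqref{core} give
\[ |f(x_N)|^p \leq \frac{1}{\mu(X_0)} \int_{X_0} |f(x_N) - f(z)|^p \, d\mu(z) \leq \kappa g(x_N). \]
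In either case, telescoping with the first inequality in \eqref{step} yields
\[ |f(x)| \leq \sum_n [\kappa g(x_n)]^{1/p}, \]
the sum being over the whole chain. The second inequality in \eqref{step} shows that $W_+(x) g(x_n) \leq \kappa \lambda^{1-n} D_n(x)$ for $n \geq 1$, and this also holds for $n=0$ because $\kappa\lambda \geq 1$. This proves \eqref{pointwise}, and with it the theorem. \qed

\medskip

The chain does not appear in \eqref{pointwise}, so it need not depend measurably on $x$.

\section{Logarithmic Sobolev inequalities}

This section proves theorem \ref{second} and is independent of the previous one. Gressman compares $f(y)$ with a sequence of averages over the sets $U_j^*(y)$. We use a single such set, whose size is determined by $f(y)$. This device appears on $\mathbb R^d$ in the work of Bru\`e and Nguyen \cite{bn}. An argument of the same kind for the fractional Sobolev inequality is attributed to Brezis; see \cite{ponce}.

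Normalize $\|f\|_{p,\psi} = 1$, and put $d\nu := W \, d\mu$ and
\[ G(y) := \int_X |f(z) - f(y)|^p K(z,y) \, d\nu(z), \qquad \text{so that } \int_X G \, d\mu = 1. \]
Since $\en(f) \leq \|f\|_{p,\psi}^p$, the hypothesis gives $\int |f|^p W_+ \, d\mu \lesssim 1$. Also $W \lesssim W_+$, by \eqref{gain} and $\psi(0) > 0$. Thus $\int |f|^p \, d\nu \leq A$ for some $A>0$ independent of $f$. By \eqref{submean}, there is a $b \in (0,1]$ with $\nu(U_j^*(y)) \geq b W(y) \mu(U_j^*(y))$ for all $j$ and $y$. Take any $c > 0$ with $c^p \leq b/(2^{p+1}A)$.

Fix $y$ with $t := c^p |f(y)|^p W(y) > 0$, and write $v_j := \mu(U_j^*(y))$. We claim that
\begin{equation} \label{logpoint}
\psi(t^{1/p}) |f(y)|^p W(y) \leq \psi(v_0^{-1/p}) |f(y)|^p W(y) + 2^{p+1} b^{-1} G(y).
\end{equation}
This is clear if $v_0 < 1/t$, so assume that $v_0 \geq 1/t$. By Chebyshev's inequality, the set $S := \{ z : |f(z)| > |f(y)|/2 \}$ satisfies
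\[ \nu(S) \leq \frac{2^p A}{|f(y)|^p} \leq \frac{b W(y)}{2t}. \]
As $y \in S$, it follows that $\lim_j v_j = \mu(\{y\}) \leq 1/(2t)$. There is therefore a $j$ with $v_{j+1} < 1/t \leq v_j$, and for this $j$,
\[ \nu\bigl(U_j^*(y) \setminus S\bigr) \geq b W(y) v_j - \frac{b W(y)}{2t} \geq \frac{b W(y) v_j}{2}. \]
Every $z \in U_j^*(y) \setminus S$ satisfies $|f(z) - f(y)| \geq |f(y)|/2$. It also satisfies $\vols(z,y) \leq v_{j+1} < 1/t \leq v_j$, whence $K(z,y) \geq \psi(t^{1/p})/v_j$. Integrating over these $z$ gives $G(y) \geq 2^{-p-1} b \, \psi(t^{1/p}) |f(y)|^p W(y)$, which proves \eqref{logpoint}.

Finally, $c|f(y)| = t^{1/p} [W(y)]^{-1/p}$, so \eqref{slow}, \eqref{logpoint}, and \eqref{gain} give
\[ \psi(c|f(y)|) \, |f(y)|^p W(y) \lesssim G(y) + |f(y)|^p W_+(y), \]
with a constant independent of $c$. This inequality is trivial when $t=0$. Multiplying by $c^p$ and integrating, we obtain $\int \psi(c|f|) |cf|^p W \, d\mu \lesssim c^p$, and the theorem follows on taking $c$ small. \qed

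\end{document}
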